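\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\TF}{T_{\mathrm{F1}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ERR}{E_{\mathrm{RR}}}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}

\title{\bf Ground States of the Holographic Kondo Model\\ in Various Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fermionic impurities in $(p+1)$-dimensional Supersymmetric Yang-Mills theory are dual to probe
D$(8-p)$-branes. Their phase structure has so far been inferred by comparing a few symmetric
solutions. We derive a family of lower bounds on the full non-linear energy of the probes, valid for
$p\le4$ at any temperature, with no assumption on symmetry or topology. For impurities of equal sign
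and polarisation, the straight flux tubes are the unique absolute minimum, even when magnetic fluxes,
fundamental strings and colour branes are allowed. In particular, their negative specific heat for
$p<3$ does not signal an instability. For any array of impurities and anti-impurities of equal
filling and polarisation, we find the exact minimum among configurations without D$p$-brane charge.
It is a minimum-weight matching, and branes with junctions never attain it. In the same sector,
dimers are non-linearly metastable up to the highest temperature at which they exist. Finally, we show
that the condition on the D$p$-brane charge cannot be dropped in general: for $p=3$, away from half
filling, a large neutral lattice lowers its classical energy by emitting a colour brane.
\end{abstract}

\section{Introduction}\label{sec:Intro}

The gauge/gravity correspondence \cite{Maldacena} relates maximally Supersymmetric Yang-Mills theory
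in $(p+1)$ dimensions to the near-horizon geometry of $N$ D$p$-branes \cite{IMSY}. Point-like degrees
of freedom can be added by means of a probe D$(8-p)$-brane carrying $n$ units of string charge. Such a
brane wraps a sphere of constant latitude in $S^{8-p}$ and behaves as a flux tube in the remaining
directions \cite{PR,CPR}. For $p=3$ it describes $n$ impurity fermions, or equivalently a Wilson line
in the rank-$n$ antisymmetric representation \cite{Yamaguchi,GP}. It is the building block of
holographic Kondo models \cite{Mueck,HKT} and of holographic dimer lattices \cite{KKY}.

Benincasa and Ramallo \cite{BR} worked out the thermodynamics of these impurities for all $p\le4$. They
computed the free energy of a straight tube, which ends on the horizon, and of a hanging tube (a dimer),
which joins an impurity to an anti-impurity. Comparing the two, they found a first order transition.
They also found that the specific heat of the straight tube is negative for $p<3$. They read this as a
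sign of instability and raised the possibility that the straight tube is not allowed in those cases.
Their stability analysis was linear and covered the straight tube at zero temperature. That of the
dimer was left open.

All the competing solutions in \cite{KKY,BR} have constant latitude, and it is not obvious that the
ground state is among them. A brane can change its shape on the sphere, split, or emit strings.
Moreover, the tension $\cE_n$ of a tube obeys $\cE_{n+n'}<\cE_n+\cE_{n'}$. If the tubes are pictured as
thin strings, neighbouring ones should therefore merge, and the ground state of an array should be a
branched network.

The available results do not decide this question. At zero temperature the straight tubes saturate a
BPS bound. This was found for symmetric embeddings in \cite{Craps,CRS,CPR}, and it is an instance of the
general bound for D-branes with electric flux in supersymmetric backgrounds \cite{Martucci}. It does not
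cover black branes, and dimers do not saturate it. For $p=3$, every string solution lifts to a D5-brane
solution \cite{Hartnoll}, whose linearised fluctuation equations were derived in \cite{FMP}. The
linear stability of hanging fundamental strings was studied in \cite{Friess,ASS}. Thermal D5-branes of
varying latitude were compared numerically, within an $SO(5)$-invariant ansatz, in \cite{KS}. We are
not aware of a global minimality result for the thermal tubes or for the dimers beyond such ans\"atze.

In this paper we minimise the classical probe energy without an ansatz. The main results are the
following.
\begin{itemize}
\item For a single impurity, or for several of equal sign and polarisation, the straight tubes are the
unique minimum among all configurations, at any $T>0$. This is eq.~\eqref{StrBound}.
\item For any array of impurities and anti-impurities of equal filling and polarisation, the minimum
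among configurations without D$p$-brane charge is the matching formula \eqref{Matching}. Every
minimiser consists of straight tubes and dimers. The case of two sites is the phase diagram of
\cite{BR}.
\item In the same sector, the shallower of the two hanging solutions is a non-linear local minimum
whenever the two are distinct. The deeper one is unstable.
\item The matching formula fails for large neutral lattices if colour branes are allowed, at least for
$p=3$ and $n\ne N/2$.
\end{itemize}

The method is a calibration argument \cite{HL}. We take the zero temperature BPS form and replace the
radial coordinate in it by a function $S$, which can be adapted to the array. The resulting bound holds
if $S$ has slope at most one and does not exceed the red-shifted radius of the internal sphere. The key
observation is that, outside a black D$p$-brane, the second condition follows from the first once $S$
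vanishes on the horizon. The best $S$ is then provided by linear programming duality. This last step
is borrowed from the work of Brezis, Coron and Lieb on point defects of harmonic maps \cite{BCL}.
Calibrations without supersymmetry have also appeared, in a different setting, in \cite{LMMT}.

The plan is as follows. Section \ref{sec:SetUp} defines the configurations and their energy, and
Section \ref{sec:Bound} derives the bound. Sections \ref{sec:Straight} and \ref{sec:Hanging} apply it
to straight and hanging tubes, and Section \ref{sec:Arrays} to general arrays. We conclude in Section
\ref{sec:Concl}. Two appendices contain the technical estimates.

\section{The Holographic Set-up}\label{sec:SetUp}

Let $0\le p\le4$ and $k\eqdef7-p$. In the string frame the black D$p$-brane background is
\begin{equation}
\begin{gathered}
ds^2=H^{-1/2}\left(-f\,dt^2+d\vec x^{\,2}\right)+H^{1/2}\left(\frac{dr^2}{f}+r^2d\Omega_{k+1}^2\right),
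\qquad H=\frac{R^k}{r^k},\qquad f=1-\frac{r_h^k}{r^k},\\
e^{\phi}=H^{\frac{3-p}{4}},\qquad F_{k+1}=kR^k\,\mathrm{Vol}(S^{k+1}),\qquad
C_{p+1}=\frac fH\,dt\wedge d^px .
\end{gathered}
\end{equation}
The string coupling is absorbed in the brane tensions, and $C_{p+1}$ is written in the gauge which is
regular at the horizon. The temperature is $T=k\,r_h^{k/2-1}/(4\pi R^{k/2})$. We take $T>0$ and cut the
geometry off at $r=r_c$.

It is convenient to multiply the spatial metric by $-g_{tt}$. This gives
\begin{equation}\label{hMetric}
h=h_{\cB}+\varrho^2\,d\Omega^2_{k+1},\qquad h_{\cB}=dr^2+w^2d\vec x^{\,2},\qquad
w^2\eqdef\frac{r^k-r_h^k}{R^k},\qquad \varrho\eqdef r\sqrt f .
\end{equation}
The energy of a fundamental string at rest is $\TF$ times its length in $h$. We call \emph{base} the
space $\cB$ spanned by $(r,\vec x)$, and write $d(\cdot,\cdot)$ for its distance function. Since
$w(r_h)=0$, the horizon is a single point $O$ of this metric space, at distance $r-r_h$ from $(r,\vec x)$.

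Given a point $v\in S^{k+1}$, let $\theta$ be the polar angle measured from it. We write
$\mathrm{Vol}(S^{k+1})=\sin^k\theta\,d\theta\wedge\omega$, where $\omega$ is the volume form of the unit
$S^k$, with total volume $\Omega_k$.

\subsection{The Energy of a General Configuration}

A \emph{configuration} is a finite collection of D$(8-p)$-branes, D$p$-branes and fundamental strings
at a fixed time. It need not be static. Each brane is a smoothly immersed compact oriented manifold
$\Sigma$ of any topology, with boundary on the horizon or at the cut-off. Strings are closed, or end on
branes or on the horizon. They may have zero length where two branes touch. We work throughout in the
classical probe approximation, with the abelian Dirac-Born-Infeld and Wess-Zumino action for each brane.

The data on $\Sigma$ are the embedding $X^i(\zeta)$, the magnetic field $F_{ab}$, and the gauge
invariant momenta $P_i$ and $D^a$. The latter are the derivatives of the Dirac-Born-Infeld Lagrangian
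with respect to $\dot X^i$ and $2\pi\alpha'F_{ta}$. Set $B_{ab}\eqdef-g_{tt}\,2\pi\alpha'F_{ab}$ and
$\Pi_i\eqdef-g_{tt}P_i$. In terms of \eqref{hMetric}, the standard Hamiltonian density and momentum
constraint \cite{LvU,BT} read
\begin{equation}\label{Ham}
\cH=\sqrt{a^2\det(h+B)+h_{ab}D^aD^b+h^{ij}\Pi_i\Pi_j}\,,\qquad
\partial_aX^i\,\Pi_i=-B_{ab}D^b .
\end{equation}
Pull-backs to $\Sigma$ are left implicit. For a D$q$-brane
$a=T_{\mathrm Dq}\,e^{-\phi}(-g_{tt})^{(1-q)/2}$, that is
\begin{equation}\label{aDef}
a=\frac{\tau}{\varrho^k}\quad(q=8-p),\qquad\qquad a=\frac{T_{\mathrm Dp}\sqrt f}{H\,w^p}\quad(q=p).
\end{equation}
Here $\tau\eqdef T_{\mathrm D(8-p)}R^k$, and flux quantisation gives $k\,\tau\,\Omega_{k+1}=N\TF$. For
$p=4$ the two kinds of brane coincide, and we count them all as D$(8-p)$-branes.

The Wess-Zumino action has two effects. First, the coupling to $F_{k+1}$ enters the Gauss law. Let us
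regard the density $D^a$ as a form $D$ of degree $q-1$, so that $e\wedge D=e_aD^a\,d^q\zeta$ for any
one-form $e$. On a D$(8-p)$-brane,
\begin{equation}\label{Gauss}
dD=-k\,\tau\sin^k\theta\,d\theta\wedge\omega+\TF\sum_{y}\eta_y\,\delta_y .
\end{equation}
The sum runs over the string end-points on $\Sigma$, with $\eta_y=+1$ for a final point and $-1$ for an
initial one. The field $D$ is integrable, and smooth away from these points. On a D$p$-brane the first
term is absent.

Second, the coupling to $C_{p+1}$ contributes to the energy. The total energy is
\begin{equation}\label{Etot}
E=E_0+\ERR,\qquad \ERR=-\sum_\Sigma\int_\Sigma d^q\zeta\;a\sqrt f\,\mu,\qquad
\mu\,d^q\zeta\eqdef\pm\left[w^p\,d^px\wedge e^{B}\right]_{\rm top}.
\end{equation}
Here $E_0$ is the sum of the integrals of $\cH$ and of the energies of the strings, and the sign in $\mu$
is an orientation convention. For a D$(8-p)$-brane the coefficient in \eqref{Etot} follows from
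$T_{\mathrm D(8-p)}(f/H)\,w^{-p}(-g_{tt})^{p-4}=\tau\varrho^{-k}\sqrt f$.

We say that a configuration has \emph{no D$p$-brane charge} if $\mu$ vanishes identically. For $p\le3$
this includes every system of strings and D$(8-p)$-branes with purely electric flux, whatever its shape.
For $p=4$ it means that the projection of the branes onto $\vec x$ has rank less than four. When we
impose this condition we shall use only its consequence $\ERR\ge0$.

\subsection{Impurities and Flux Tubes}

For $0<n<N$, the latitude $\theta_n$ and the tension $\cE_n$ of a flux tube are given by \cite{CPR}
\begin{equation}
\frac nN=\frac{\int_0^{\theta_n}\sin^{k-2}\theta\,d\theta}{\int_0^{\pi}\sin^{k-2}\theta\,d\theta}\,,
\qquad \cE_n=\tau\,\Omega_k\sin^{k-1}\theta_n .
\end{equation}
Notice that $d\cE_n/dn=\TF\cos\theta_n$, so that $\cE_n$ is strictly concave.

An impurity is specified by a position $\vec x_i$, a filling $n_i$, a polarisation $v_i\in S^{k+1}$ and a
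sign $\varepsilon_i$, which is $-1$ for an anti-impurity. It prescribes one boundary component of a
D$(8-p)$-brane. This component lies over the point $Q_i=(r_c,\vec x_i)$ of the base. It is the sphere of
latitude $\theta_{n_i}$ around $v_i$, it has orientation $\varepsilon_i\omega$, and on it
\begin{equation}\label{TubeFlux}
D=\tau\sin^{k-1}\theta\,\cos\theta\;\omega .
\end{equation}
Nothing else ends at the cut-off. No condition is imposed at the horizon.

The \emph{tube} over a curve in $\cB$, with arc length $s$, is the product of the curve with the sphere
$\theta=\theta_n$. It is oriented by $ds\wedge\omega$, carries the flux \eqref{TubeFlux}, and has $B=\Pi=0$.
It satisfies the constraints, has no D$p$-brane charge, and by \eqref{Ham} its energy is
\begin{equation}\label{TubeEn}
E=\cE_n\times\text{length}.
\end{equation}
The straight and hanging solutions of \cite{BR} are the tubes over the geodesics of $\cB$.

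The Euclidean action of a static solution, at fixed fillings, is $E/T$. We therefore define the free
energy of the probes as
\begin{equation}
F\eqdef\lim_{r_c\to\infty}\Big(\inf E-r_c\sum_i\cE_{n_i}\Big),
\end{equation}
where the subtraction agrees with the counterterm of \cite{BR}. The set over which we minimise will be
stated in each case.

\section{An Energy Bound at Finite Temperature}\label{sec:Bound}

Let $S$ be a locally Lipschitz function on a region of $\cB$ which contains the projection of the
configuration. We call $S$ \emph{admissible} if
\begin{equation}\label{Adm}
|dS|\le1,\qquad\qquad |S|<\varrho\quad\text{for }r>r_h .
\end{equation}
In particular $S$ vanishes on the horizon, if it is defined there.

Suppose that $S$ is 1-Lipschitz on the whole base and that $S(O)=0$. Then $|S|\le r-r_h$. Since
$1-y<\sqrt{1-y}<\sqrt{1-y^k}$ for $0<y<1$, we also have
\begin{equation}\label{Key}
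r-r_h<r\sqrt f=\varrho\qquad\text{for }r>r_h .
\end{equation}
Therefore \emph{every 1-Lipschitz function on $\cB$ which vanishes on the horizon is admissible}.

\subsection{Derivation of the Bound}

Let us fix an admissible $S$ and a polarisation $v$, and define on each brane
\begin{equation}
e\eqdef d(S\cos\theta),\qquad \tilde e\eqdef d(S\sin\theta),\qquad \hat h\eqdef h-e\otimes e .
\end{equation}
The pull-back of $S$ is Lipschitz. These objects thus exist almost everywhere on $\Sigma$, which is all
we need.\footnote{On the subset of $\Sigma$ mapped to a pole, the differential of the map to $S^{k+1}$
vanishes almost everywhere. The formulas hold there with all angular differentials set to zero.}
Let $Y$ be the matrix whose $k+1$ rows are the components of $\tilde e$ and of
$\varrho\sin\theta\,\sigma^A$, where $\sigma^A$ is an oriented orthonormal coframe of the unit $S^k$.
From $e\otimes e+\tilde e\otimes\tilde e=dS^2+S^2d\theta^2$ we get
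\begin{equation}\label{Split}
\hat h=Y^TY+\left(h_{\cB}-dS^2\right)+\left(\varrho^2-S^2\right)d\theta^2 .
\end{equation}
By \eqref{Adm} all three terms are positive semi-definite.

The first step is to remove the momenta from \eqref{Ham}. The norm of $\Pi$ is at least that of its
tangential part, which is fixed by the constraint. Hence
\begin{equation}\label{Step0}
\cH^2\ge a^2\det(h+B)+D^TGD,\qquad G\eqdef h-Bh^{-1}B .
\end{equation}
The inverse of the open string metric $G$ is the symmetric part of $(h+B)^{-1}$. It follows that
\begin{equation}
\det(\hat h+B)=\det(h+B)\left(1-e^TG^{-1}e\right),
\end{equation}
and this is non-negative because $\hat h\ge0$ (see \eqref{Mono}). Now apply the Cauchy-Schwarz inequality
to the vectors
\begin{equation}\label{Vectors}
\Big(a\sqrt{\det(h+B)}\,,\;G^{1/2}D\Big),\qquad\Big(\sqrt{1-e^TG^{-1}e}\,,\;G^{-1/2}e\Big).
\end{equation}
The second has unit norm, so
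\begin{equation}\label{Step1}
\cH\ge e_aD^a+a\sqrt{\det(\hat h+B)}\,.
\end{equation}

The second step is to bound the determinant. On a D$(8-p)$-brane $Y$ is a square matrix, and
\eqref{Split} together with \eqref{Mono} gives
\begin{equation}\label{Step2}
\sqrt{\det(\hat h+B)}\ge\det Y,\qquad\qquad
a\det Y\,d^{k+1}\zeta=\tau\sin^k\theta\;\tilde e\wedge\omega .
\end{equation}
The factor $\varrho^k$ in $\det Y$ has cancelled against \eqref{aDef}, and with it all reference to the
temperature.

What remains is a total derivative. Consider the $k$-form
\begin{equation}
\Psi\eqdef S\left(\cos\theta\,D+\tau\sin^{k+1}\theta\;\omega\right),
\end{equation}
which is regular at the poles. Using the Gauss law \eqref{Gauss}, we find
\begin{equation}\label{dPsi}
\begin{split}
d\Psi-\TF\sum_y\eta_y\,S\cos\theta\;\delta_y
&=e\wedge D+\tau\sin^k\theta\,\big[\sin\theta\,dS+(k+1)S\cos\theta\,d\theta-kS\cos\theta\,d\theta\big]\wedge\omega\\
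&=e\wedge D+\tau\sin^k\theta\;\tilde e\wedge\omega .
\end{split}
\end{equation}
Stokes' theorem extends to Lipschitz $S$ by smoothing. Thus \eqref{Step1} and \eqref{Step2} imply
\begin{equation}\label{OneBrane}
\int_\Sigma\cH\ \ge\ \int_{\partial\Sigma}\Psi-\TF\sum_y\eta_y\,(S\cos\theta)(y).
\end{equation}
The same holds on a D$p$-brane with $\Psi=S\cos\theta\,D$, as one sees by dropping the last term of
\eqref{Step1}.

The energy of a string is at least $\TF$ times its length. Since $\hat h\ge0$, this is at least
$\TF\int e$, which is $\TF$ times the change of $S\cos\theta$ along the string. When all the objects are
added up, these contributions cancel the last term of \eqref{OneBrane}. The horizon gives no boundary
term, since $S=0$ there. By \eqref{TubeFlux}, an impurity of polarisation $v$ gives
\begin{equation}
\varepsilon_i\,S(Q_i)\,\tau\,\Omega_k\left(\sin^{k-1}\theta_{n_i}\cos^2\theta_{n_i}+\sin^{k+1}\theta_{n_i}\right)
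=\varepsilon_i\,\cE_{n_i}\,S(Q_i).
\end{equation}
We conclude that, if $v_i=v$ for all the impurities with $S(Q_i)\neq0$, every configuration satisfies
\begin{equation}\label{Main}
\boxed{\;E_0\ \ge\ \sum_i\varepsilon_i\,\cE_{n_i}\,S(Q_i)\;}
\end{equation}
The forms $e$ and $\tilde e$ vanish almost everywhere on the set $S=0$. Hence \eqref{Main} remains true if
we count in $E_0$ only the part of the configuration which lies over $\{S\ne0\}$.

For $r_h=0$, $S=r$ and $SO(k+1)$-invariant embeddings, \eqref{dPsi} reduces to the total derivative
behind the BPS bound of \cite{Craps,CRS,CPR}.

\subsection{Saturation of the Bound}\label{subsec:Sat}

Suppose now that all the polarisations are equal to $v$ and that \eqref{Main} is an equality. Then each of
the steps above is an equality almost everywhere.

The vectors \eqref{Vectors} must be parallel. The first entry of the first one is positive outside the
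horizon, so $\det(\hat h+B)>0$. This excludes D$p$-branes, for which that term was dropped. On a
D$(8-p)$-brane we get $\det Y>0$ and $\det(\hat h+B)=\det(Y^TY)$. The equality case of \eqref{Mono} then
gives $B=0$ and $\hat h=Y^TY$. By \eqref{Step0}, \eqref{Split} and the strict inequality in \eqref{Adm},
\begin{equation}
B=0,\qquad \Pi=0,\qquad d\theta=0,\qquad h_{\cB}=dS^2 .
\end{equation}

Each connected brane thus has constant latitude $0<\theta<\pi$, and its projection to $\cB$ has rank at most
one. The rank is exactly one, since $\Sigma$ is immersed and has dimension $k+1$. The connected fibres
of the projection are compact and cover $S^k$, which is simply connected. So the brane is the product of a
curve and $S^k$. If the curve is parametrised so that the orientation is $ds\wedge\omega$, the condition
$\det Y>0$ gives
\begin{equation}\label{Gradient}
dS/ds=1 .
\end{equation}
The parallelism of \eqref{Vectors} then fixes $D$ to be \eqref{TubeFlux}. By \eqref{Gradient} the curve is
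not closed and does not have both ends on the horizon. It therefore reaches an impurity, which fixes its
latitude.

Finally, a string can saturate its bound only where $\hat h$ vanishes on its tangent vector. By
\eqref{Split} this requires $d\theta=0$, $|dS/ds|=1$ and $\sin\theta=0$. Such a string cannot end on the
branes just found. Nor can it be closed or have both ends on the horizon, because $S\cos\theta$ increases
along it. There are thus no strings.

In summary, \emph{the bound \eqref{Main} is saturated precisely by unions of tubes over curves which
satisfy \eqref{Gradient}}.

\section{Straight Flux Tube Configurations}\label{sec:Straight}

Let us consider impurities with $\varepsilon_i=+1$ and a common polarisation, at arbitrary positions and
with arbitrary fillings. We choose $S=r-r_h$, which is admissible by \eqref{Key}. If all the signs are
negative we take $-S$ instead.

With this choice the term $\ERR$ can be controlled as well. The second term of \eqref{Split} is now
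$w^2d\vec x^{\,2}=Z^TZ$, where the rows of $Z$ are the components of $w\,dx^1,\dots,w\,dx^p$. By
\eqref{Mono} and \eqref{Pfaff}, the estimate \eqref{Step2} improves to
\begin{equation}
\sqrt{\det(\hat h+B)}\ \ge\ \sqrt{\det(Y^TY+Z^TZ+B)}\ \ge\ \det Y+|\mu| .
\end{equation}
On a D$p$-brane, \eqref{Mono} gives $\sqrt{\det(\hat h+B)}\ge|\det Z|=|\mu|$. Repeating the derivation of
\eqref{Main} with these extra terms, and adding $\ERR$, we obtain
\begin{equation}\label{StrBound}
\boxed{\;E\ \ge\ (r_c-r_h)\sum_i\cE_{n_i}+\sum_\Sigma\int_\Sigma d^q\zeta\;a\big(1-\sqrt f\big)\,|\mu|\;}
\end{equation}
for every configuration. The first term is the energy of the straight tubes, and the second is
non-negative. A configuration with the same energy as the straight tubes must have $\mu=0$ and must
saturate \eqref{Main}. By Section \ref{subsec:Sat} it consists of tubes with $dr/ds=1$.

Hence \emph{the straight tubes are the unique absolute minimum of the energy}, and
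\begin{equation}\label{Fstr}
F=-r_h\sum_i\cE_{n_i} .
\end{equation}

This has three consequences. First, such tubes never merge, however close they are. Although $\cE_n$ is
concave, the cost of moving the branes across the sphere to form a junction always exceeds the tension
saved between the junction and the horizon.

Second, \eqref{StrBound} can be applied to each impurity of an arbitrary array separately. The
disconnected solution therefore cannot lower its energy by any deformation which leaves the different
impurities unconnected.

Third, the negative specific heat found in \cite{BR} is harmless. It arises because
$r_h\propto T^{2/(5-p)}$, so that \eqref{Fstr} is convex in $T$ for $p<3$. By \eqref{StrBound} there is no
probe configuration into which the tube could decay. There is no conflict with thermodynamics either.
The quantity \eqref{Fstr} is the difference between the free energies with and without impurities, and a
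difference of concave functions need not be concave. The total specific heat is dominated by the
positive contribution of the plasma, of order $N^2$.

\section{Hanging Flux Tube Configurations}\label{sec:Hanging}

From now on $1\le p\le4$. Consider an impurity and an anti-impurity of equal filling and polarisation,
located at $x^1=\pm L/2$, and let $Q_\pm$ be the corresponding points of $\cB$. The geodesic of $\cB$ with
turning point at $r=r_t$, $x^1=0$ is given, for $x^1>0$, by
\begin{equation}\label{Geod}
x^1(r;r_t)=\int_{r_t}^r\frac{w_t\,dr'}{w\sqrt{w^2-w_t^2}}\,,\qquad
s(r;r_t)=\int_{r_t}^r dr'\sqrt{\frac{f(r')}{1-(r_t/r')^k}}\,,
\end{equation}
where $w_t=w(r_t)$ and $s$ is the arc length from the turning point. Its ends at the cut-off are separated
by $L_c(r_t)\eqdef2x^1(r_c;r_t)$.

\subsection{The Two Branches}\label{subsec:Branches}

Let $\gamma\eqdef(r_h/r_t)^k$ and $\Delta_p\eqdef\sqrt\pi\,\Gamma(1-\frac1k)/\Gamma(\frac12-\frac1k)$. The
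limits of \eqref{Geod} as $r_c\to\infty$ were computed in \cite{BR}. They are
\begin{equation}\label{Limits}
L_c\to\frac{k\,\Delta_p}{(k-2)\pi T}\,\ell(\gamma),\qquad
2s(r_c;r_t)-2r_c\to-2r_h\,\Delta_p\,\varphi(\gamma),
\end{equation}
where
\begin{equation}
\begin{split}
\ell(\gamma)&=\gamma^{\frac12-\frac1k}\sqrt{1-\gamma}\;{}_2F_1\big(\tfrac12,1-\tfrac1k;\tfrac32-\tfrac1k;\gamma\big),\\
\varphi(\gamma)&=\gamma^{-\frac1k}\;{}_2F_1\big(-\tfrac12,-\tfrac1k;\tfrac12-\tfrac1k;\gamma\big).
\end{split}
\end{equation}
It was also shown there that $\ell$ vanishes at $\gamma=0,1$, that $\Delta_p\varphi(1)=1$, and that
\begin{equation}
\ell'=\frac{k-2}{2k}\,\frac{\gamma^{-\frac12-\frac1k}}{\sqrt{1-\gamma}}\,K,\qquad
\varphi'=-\frac1k\,\gamma^{-1-\frac1k}K,\qquad
K\eqdef{}_2F_1\big(-\tfrac12,1-\tfrac1k;\tfrac12-\tfrac1k;\gamma\big).
\end{equation}

The branch structure, which was read from plots in \cite{BR}, follows from these formulas. Since $k>2$,
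all the Taylor coefficients of $K$ after the constant term are negative. So $K$ is strictly decreasing.
It must vanish somewhere, because $\ell(0)=\ell(1)=0$. Thus it has a single, simple zero $\gamma_{\max}$.

It follows that there are exactly two hanging solutions for each $L$ below a value $L_{\max}\propto1/T$. We
call them \emph{short} ($\gamma<\gamma_{\max}$) and \emph{long} ($\gamma>\gamma_{\max}$). The function
$\Delta_p\varphi$ decreases from $+\infty$ on the short branch and increases to $1$ on the long one. Hence it
crosses $1$ exactly once, at some $\gamma_*<\gamma_{\max}$, and it exceeds $1$ only for $\gamma<\gamma_*$. We
denote the corresponding separation by $L_*\propto1/T$. The values of $\gamma_*$ and $\gamma_{\max}$ are
tabulated in \cite{BR}.

A shortest path between $Q_-$ and $Q_+$ either passes through $O$ or is one of the geodesics
\eqref{Geod}. Therefore
\begin{equation}\label{Vdef}
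V(L)\eqdef\lim_{r_c\to\infty}\big[d(Q_+,Q_-)-2r_c\big]=
\begin{cases}-2r_h\,\Delta_p\,\varphi(\gamma),& L<L_*,\\ -2r_h,& L\ge L_*,\end{cases}
\end{equation}
with $\gamma$ on the short branch. The limit can be exchanged with the minimum over paths for the
following reason. Since $L_c$ increases with $r_c$, the roots of $L_c(r_t)=L$ stay in a fixed compact
subset of $(r_h,\infty)$. There the limits \eqref{Limits} are uniform, together with their derivatives,
and the simple root on the short branch persists at large $r_c$.

The function $V$ is strictly increasing for $L<L_*$. Also, $d(Q_+,Q_-)-2r_c$ cannot increase with $r_c$,
since any path can be extended radially. For $L\ge L_*$ we thus have $d(Q_+,Q_-)=2(r_c-r_h)$ at every
cut-off.

\subsection{Stability of the Dimers}\label{subsec:Stab}

We now construct an admissible function near a hanging geodesic. Consider the family obtained from
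\eqref{Geod} by varying $r_t$ and translating along $x^2,\dots,x^p$. All its members cross the plane $x^1=0$
orthogonally. If they foliate a neighbourhood of the given geodesic, the signed arc length $s$ is a smooth
function there, and $|ds|=1$ by the Gauss lemma.

To see when this happens, let $J(s)$ be the normal Jacobi field generated by varying $r_t$. It is even in
$s$, with $J(0)=1$. Translations along $x^1$ give a second solution of the same scalar Jacobi equation,
$J_0=w\,dr/ds$, which is positive for $s>0$. For $s>0$ we have
\begin{equation}\label{Jacobi}
\frac{J}{J_0}=-\frac{\partial x^1(r;r_t)}{\partial r_t}\,,\qquad
\frac{d}{ds}\frac J{J_0}=-\frac{J_0'(0)}{J_0^2}<0 ,
\end{equation}
where the second relation is the constancy of the Wronskian. The ratio thus decreases from $+\infty$ to the
value $-\frac12\,dL_c/dr_t$ at the cut-off.

On the short branch, for large $r_c$, this value is positive and $J$ has no zeros. The transverse
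translations have no zeros either. The family then foliates a neighbourhood $U\subset\cB$ of the geodesic,
and we can take $S=s$ on $U$.

It remains to check the second condition in \eqref{Adm}. Since $f$ is increasing and $k>2$, eq.~\eqref{Geod}
gives
\begin{equation}\label{sBound}
|s|\le\sqrt{f(r)}\int_{r_t}^r\frac{dr'}{\sqrt{1-(r_t/r')^2}}=\sqrt f\,\sqrt{r^2-r_t^2}<\varrho .
\end{equation}
So $S$ is admissible. Every configuration which projects into $U$ then obeys
\begin{equation}\label{Local}
E_0\ge\cE_n\,[S(Q_+)-S(Q_-)]=2\,\cE_n\,s(r_c;r_t),
\end{equation}
and by Section \ref{subsec:Sat} only the dimer attains this value.

Therefore \emph{for all $L<L_{\max}$ the short dimer is the strict minimum of the energy among the
configurations without D$p$-brane charge which project into $U$}. Their topology and their shape along
$S^{8-p}$ are unrestricted. In particular, the dimer is metastable for $L_*<L<L_{\max}$.

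The condition on the charge plays no role for small fluctuations. Around the dimer, $\mu$ contains
$p-1$ transverse differentials $dx^j$ and $4-p$ factors of $B$, so $\ERR$ is of cubic order. By
\eqref{Local}, the quadratic Hamiltonian is then non-negative for all the bosonic fluctuations which
respect the boundary conditions, at every Kaluza-Klein level. None of them can grow exponentially.

On the long branch, instead, \eqref{Jacobi} shows that $J$ vanishes at two interior points $\pm s_0$. These
are conjugate points, so there are shorter curves nearby with the same ends. By \eqref{TubeEn} the long
dimer is unstable, as is known for the fundamental string \cite{Friess,ASS}.

\section{Thermodynamics of Impurity Arrays}\label{sec:Arrays}

\subsection{Equal Fillings and Polarisations}

Let us take $K_+$ impurities and $K_-$ anti-impurities at arbitrary positions, all with the same filling
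$n$ and the same polarisation. We form two lists of $K_++K_-$ points of $\cB$. The list $\{A_i\}$ consists
of the impurities and $K_-$ copies of $O$. The list $\{\bar A_j\}$ consists of the anti-impurities and $K_+$
copies of $O$. Define
\begin{equation}\label{Assign}
\mathcal L\eqdef\min_{\pi}\sum_i d\big(A_i,\bar A_{\pi(i)}\big),
\end{equation}
where $\pi$ runs over permutations. The tubes over the shortest paths of an optimal permutation have total
energy $\cE_n\mathcal L$. Here a path through $O$ stands for two straight tubes.

To show that nothing does better we construct an optimal $S$, as in \cite{BCL}. By Birkhoff's theorem,
the minimum \eqref{Assign} is unchanged if permutations are replaced by doubly stochastic matrices. Linear
programming duality then provides numbers $u_i$ and $\bar u_j$ such that
\begin{equation}
u_i-\bar u_j\le d(A_i,\bar A_j),\qquad\qquad\sum_iu_i-\sum_j\bar u_j=\mathcal L .
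\end{equation}
The function $S_0(Q)\eqdef\min_j\,[\bar u_j+d(Q,\bar A_j)]$ is 1-Lipschitz, and it satisfies
$S_0(A_i)\ge u_i$ and $S_0(\bar A_j)\le\bar u_j$. Hence $S\eqdef S_0-S_0(O)$ is admissible, by \eqref{Key}, and
\begin{equation}
\sum_i\varepsilon_iS(Q_i)=\sum_iS_0(A_i)-\sum_jS_0(\bar A_j)\ge\mathcal L .
\end{equation}
The bound \eqref{Main} now gives $E_0\ge\cE_n\mathcal L$ for every configuration. By Section
\ref{subsec:Sat}, equality holds only for unions of tubes, whose curves must then be the shortest paths of
an optimal permutation.

Let us remove the cut-off by means of \eqref{Vdef}. \emph{Among all configurations without D$p$-brane
charge, the free energy of the array is}
\begin{equation}\label{Matching}
\boxed{\;F=\cE_n\,\min_{\mathcal M}\Bigg[\sum_{(i,j)\in\mathcal M}V\big(|\vec x_i-\vec x_j|\big)
-r_h\big(K_++K_--2|\mathcal M|\big)\Bigg]\;}
\end{equation}
where $\mathcal M$ runs over the sets of disjoint impurity/anti-impurity pairs.

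For a single pair, $F=\cE_nV(L)$. The ground state in this sector is the short dimer for $L<L_*$ and the pair
of straight tubes for $L>L_*$. The first order transition of \cite{KKY,BR} is therefore the only one, and no
less symmetric phase pre-empts it.

As a second example, take a finite piece of a hypercubic lattice of spacing $L$, with alternating signs,
which can be covered by nearest-neighbour pairs. For $L<L_*$ each site contributes at least
$\frac12\cE_nV(L)$ to \eqref{Matching}, with equality only if it is paired with a neighbour. The ground states
in this sector are thus exactly the dimer coverings, which are the states considered in \cite{KKY}.

\subsection{General Fillings and Polarisations}

Let now the fillings, signs and polarisations be arbitrary. Choose radii $b_i$ with
$0\le b_i\le r_c-r_h$ and $b_i+b_j\le d(Q_i,Q_j)$ for $i\ne j$, and set
\begin{equation}
S_i(Q)\eqdef\varepsilon_i\max\big\{0,\;b_i-d(Q,Q_i)\big\}.
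\end{equation}
Each $S_i$ is admissible and vanishes at the other impurities, so \eqref{Main} applies to it with $v=v_i$.
The sets $\{S_i\neq0\}$ are disjoint. By the remark after \eqref{Main} the bounds can be added, with the
result
\begin{equation}\label{Packing}
E_0\ge\sum_i\cE_{n_i}\,b_i .
\end{equation}
If all the separations are at least $L_*$ we may take $b_i=r_c-r_h$, and \eqref{Packing} becomes the energy
of the straight tubes. Thus, in the absence of D$p$-brane charge, \emph{no choice of fillings, signs or
polarisations can produce a bound state when all the separations are at least $L_*$}. The dimer shows
that this length cannot be lowered.

\subsection{Emission of Colour Branes}\label{subsec:Colour}

One may ask whether \eqref{Matching}, like \eqref{Fstr}, holds with no condition on the D$p$-brane charge.
We now show that in general it does not. The mechanism is related to the nucleation of colour branes by
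charged black branes \cite{HPST,HHJ}, although here the system is neutral.

Let $p=3$, $\lambda\eqdef R^4/\alpha'^2$, and fix the ratio $n/N\ne\frac12$. Take a cube of the alternating
lattice with $2M$ sites per edge, and group the sites into nearest-neighbour pairs. The minimum
\eqref{Matching} is attained by the corresponding dimers if $L<L_*$, and by straight tubes otherwise. In
the second case we set $r_t=r_h$.

To this configuration we add a D3-brane shaped like a box standing on the horizon. Its lid covers the
array at a radius $r_0$, with $4r_t\le r_0<r_c$. We place it at a point of $S^5$ of latitude $\theta_n$, so
that the lid touches the tube of every site. For each pair we now divert $m$ units of electric flux, by
means of strings of zero length. The flux crosses from one site to the other along the lid, instead of
running through the tubes below $r_0$.

The energy changes in four ways.
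\begin{enumerate}
\item The walls of the box cost an energy of order $M^2$, while there are $4M^3$ pairs.
\item For the appropriate orientation, the lid without flux costs
$T_{\mathrm D3}(\sqrt f-f)/H\le T_{\mathrm D3}\,r_h^4/(2R^4)$ per unit volume, uniformly in $r_0$.
\item On a tube $\partial\cH/\partial D^a=\cos\theta_n\,\partial_as$. To first order in the diverted flux, and
for the appropriate sign of it, each pair therefore gains $m\TF|\cos\theta_n|$ times the length of tube
below $r_0$. This length is at least $2(r_0-r_t)\ge\frac32r_0$.
\item The terms beyond first order cost at most $c\,m\TF\,r_0\,\delta$ per pair, where
$\delta\eqdef(m/N)^{1/4}+(m\sqrt\lambda/N)^{1/2}$ and $c$ depends only on $n/N$. This is shown in Appendix
\ref{app:Flux}.
\end{enumerate}
Altogether,
\begin{equation}\label{Emission}
\frac{\Delta E}{4M^3}\ \le\ \frac{T_{\mathrm D3}\,r_h^4L^3}{R^4}
-m\,\TF\,r_0\Big(\tfrac32|\cos\theta_n|-c\,\delta\Big)+O(1/M).
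\end{equation}
At fixed $m$ and $\lambda$, the bracket is positive for large $N$. Taking first $r_0$ and then $M$ large, we
get $\Delta E<0$, independently of the cut-off. We may choose $m\gg1$, so that the gain also dominates the
force between the D3-brane and each D5-brane. That force is of the order of one string tension and is
neglected in the probe approximation.

In the classical probe description, sufficiently large neutral lattices away from half filling are thus
at best metastable, at any temperature. For impurities of equal sign there is no partner to which the flux
could be diverted, in agreement with \eqref{StrBound}.

\section{Conclusion}\label{sec:Concl}

We have shown that the BPS bound for D$(8-p)$-branes belongs to a family of bounds \eqref{Main}, labelled
by a Lipschitz function on the base, which survives at finite temperature. For $p\le4$, it identifies the
straight tubes as the unique ground state of impurities of equal sign and polarisation. In the sector
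without D$p$-brane charge, it reduces the thermodynamics of any array of equal filling and polarisation to
a matching problem. It also settles the stability of both branches of dimers.

All these statements concern the classical abelian probe action. Backreaction, non-abelian effects
between coincident branes and fermionic modes have not been included.

Two questions remain open even in this approximation. The first concerns impurities closer than $L_*$
whose polarisations differ, or whose signs and fillings both differ. For them \eqref{Main} and
\eqref{Packing} give lower bounds which we have not shown to be attained, and branes with junctions may
well be the ground state. The second concerns colour branes. The construction of Section
\ref{subsec:Colour} needs a large array, and we do not know whether an isolated dimer is an absolute
minimum when D$p$-brane charge is allowed. It would also be interesting to compute the rate at which a
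lattice emits them.

\appendix

\section{Determinant inequalities}\label{app:Det}

Let $A\ge A'\ge0$ be real symmetric matrices and let $B$ be antisymmetric. Then
\begin{equation}\label{Mono}
\det(A+B)\ \ge\ \det(A'+B)\ \ge\ \det A' .
\end{equation}
Moreover, if $A'>0$, the two ends are equal only for $A=A'$ and $B=0$.

By continuity it is enough to treat $A'>0$. Let $\pm i\beta_j$ be the non-zero eigenvalues of
$A'^{-1/2}BA'^{-1/2}$. Then
\begin{equation}\label{Skew}
\det(A'+B)=\det A'\,\prod_j(1+\beta_j^2),
\end{equation}
which proves the second inequality, strictly if $B\ne0$. For the first one, let $A_t=A'+t(A-A')$. The
symmetric part of $(A_t+B)^{-1}$ is the positive definite matrix $(A_t-BA_t^{-1}B)^{-1}$. Therefore
\begin{equation}
\frac{d}{dt}\log\det(A_t+B)=\mathrm{tr}\left[(A_t-BA_t^{-1}B)^{-1}(A-A')\right]\ge0,
\end{equation}
strictly if $A\ne A'$.

Next let $q=8-p$. Let $Y$ be a $q\times q$ matrix, $Z$ a $p\times q$ matrix with rows $Z^1,\dots,Z^p$, and
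$B$ an antisymmetric $q\times q$ matrix. Define $\mu$, up to a sign, by
$\mu\,d^q\zeta=\pm Z^1\wedge\dots\wedge Z^p\wedge B^{4-p}/(4-p)!$. Then
\begin{equation}\label{Pfaff}
\sqrt{\det(Y^TY+Z^TZ+B)}\ \ge\ |\det Y|+|\mu| .
\end{equation}
To prove it we introduce, as suggested by T-duality to the D0/D8 system, the $8\times8$ matrices
\begin{equation}
\mathbb A=\begin{pmatrix}Y^TY&0\\0&\mathbb I_p\end{pmatrix},\qquad
\mathbb B=\begin{pmatrix}B&Z^T\\-Z&0\end{pmatrix}.
\end{equation}
Taking the Schur complement gives $\det(\mathbb A+\mathbb B)=\det(Y^TY+Z^TZ+B)$. The two-form of $\mathbb B$
is $B+\sum_iZ^i\wedge dz^i$, where $z^i$ are the $p$ extra coordinates. Its fourth power must contain each
$dz^i$ once, so $|\mathrm{Pf}\,\mathbb B|=|\mu|$.

By continuity we may assume $\det Y\ne0$. Let $\pm i\beta_1,\dots,\pm i\beta_4$ be the eigenvalues of
$\mathbb A^{-1/2}\mathbb B\mathbb A^{-1/2}$. Then $|\mathrm{Pf}\,\mathbb B|=|\det Y|\,|\beta_1\beta_2\beta_3\beta_4|$,
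and
\begin{equation}
\prod_{j=1}^4(1+\beta_j^2)\ge(1+\beta_1^2\beta_2^2)(1+\beta_3^2\beta_4^2)\ge\big(1+|\beta_1\beta_2\beta_3\beta_4|\big)^2 .
\end{equation}
Together with \eqref{Skew}, this gives \eqref{Pfaff}.

\section{Energy of the diverted flux}\label{app:Flux}

Here we bound the fourth contribution in Section \ref{subsec:Colour}. Lengths and densities are measured
with $h$, and $c$ denotes constants which depend only on $n/N$. Since $B=\Pi=0$, the energy density is
$\sqrt{a^2+|D|^2}$. As a function of $D$, its gradient is bounded by $1$ and its Hessian by $1/a$. Under
$D\to D+j$, the remainder after the linear term is therefore at most
\begin{equation}\label{Rem}
\min\left\{2|j|,\ \frac{|j|^2}{2a}\right\}.
\end{equation}
Suppose that, on a brane of spatial dimension $q\ge3$, we have $|j|\le c\,m\TF\,\xi^{1-q}$ at distance $\xi$
from a string end-point, and that $a$ is constant up to a bounded factor. We use the first entry of
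\eqref{Rem} for $\xi<\xi_*\eqdef(m\TF/a)^{1/(q-1)}$ and the second for $\xi>\xi_*$. The integral is then at
most $c\,m\TF\,\xi_*$.

The lid is flat and has $q=3$. For each pair we take $j$ to be a fixed current between the two sites,
supported in their two lattice cells, with Coulomb singularities at its ends. From \eqref{aDef},
$T_{\mathrm D3}R^4=N/(2\pi^2)$ and $\TF R^2=\sqrt\lambda/(2\pi)$, we get $a\ge N\TF/(\pi\sqrt\lambda\,r_0^2)$.
Thus $\xi_*\le c\,r_0\,(m\sqrt\lambda/N)^{1/2}$.

On a tube $q=5$. Since $r_0\ge4r_t$, the portion $r_0/2\le r\le r_0$ is, up to bounded distortion, a cylinder
over $S^4$ whose radius and length are of order $r_0$. Across it we let $j$ spread from the end-point to the
uniform distribution on $S^4$. In this portion $a\ge N\TF/(c\,r_0^4)$, so $\xi_*\le c\,r_0\,(m/N)^{1/4}$.

Below $r_0/2$ we keep $j$ uniform on $S^4$. The second entry of \eqref{Rem} then gives at most $c\,m^2\TF/N$
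per unit length. By \eqref{sBound} the length is less than $2r_0$ per pair, so this term is smaller than the
previous one. The sum of the three contributions is at most $c\,m\TF\,r_0\,\delta$, as used in
\eqref{Emission}.

\end{document}
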